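\documentclass[10pt, reqno]{amsart}
\usepackage{amssymb}
\usepackage{enumerate}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=blue, urlcolor=blue]{hyperref}

\title[The centralizer of a $\mathbb{C}^+$-action on $\mathbb{C}^3$]
{A Short Proof of the Structure Theorem for the Centralizer of a
$\mathbb{C}^+$-Action on $\mathbb{C}^3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{mthm}{Theorem}
\renewcommand{\themthm}{\Alph{mthm}}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[prop]{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\bu}{\mathbf{u}}
\renewcommand{\div}{\operatorname{div}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Cent}{Cent}
\DeclareMathOperator{\Iner}{Iner}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Tr}{Tr}
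\newcommand{\id}{\mathrm{id}}

\begin{document}

\begin{abstract}
Let $\rho$ be a non-trivial algebraic $\CC^+$-action on $\CC^3$ which is not
a translation. A theorem of Stampfli says that the centralizer of $\rho$
consists of algebraic elements, that its unipotent elements form a closed normal
subgroup, and that this subgroup has an algebraic complement made of
semi-simple elements. We give a short proof of this theorem and of the explicit
description of the unipotent elements.
\end{abstract}

\maketitle

\section{Introduction}

Let $\rho$ be an algebraic action of $\CC^+$ on $\CC^n$. For $n=2$ there is a
normal form for $\rho$ (see \cite{Re}), and the automorphisms commuting with
$\rho$ can be read off from it. For $n=3$ one has to determine them without
a normal form.

We regard $\Aut(\CC^n)$ as the group of algebra automorphisms of
$\OO(\CC^n)=\CC[x_1,\ldots,x_n]$, through $g(b)=b\circ g^{-1}$. An automorphism
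$g$ is \emph{unipotent} if $g-\id$ is locally nilpotent. Equivalently,
$g=\exp(\partial)$ for a locally nilpotent derivation $\partial$, and then
$\partial=\log g$. Actions of $\CC^+$ correspond to unipotent automorphisms by
evaluation at time one, and this correspondence preserves centralizers
(cf.\ \cite[ch.~1]{Fr}).

In dimension three, David Finston and Sebastian Walcher studied the derivations
that commute with a triangulable one \cite{FW}. Immanuel Stampfli then
described the centralizer of an arbitrary unipotent automorphism \cite{St}. His
argument rests on his theorem with J\'er\'emy Blanc on stabilizers of plane
curves \cite{BS}, on Kaliman's characterization of variables of $\OO(\CC^3)$
\cite{Ka}, and on the description of derivations of rank two by Daigle and
Freudenburg \cite{DF}. It goes through the Baker--Campbell--Hausdorff formula,
a saturation property for sets of automorphisms, and a reduction to modified
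translations. Later, Kovalenko, Perepechko and Zaidenberg proved a Levi
decomposition for increasing unions of connected algebraic groups of bounded
rank \cite[sec.~2.2]{KPZ}. This does not suffice here, as the centralizer may
be disconnected. Centralizers on toric varieties and trinomial hypersurfaces
are treated in \cite{CE}.

In this article we prove Stampfli's structure theorems without any of these
tools. Besides textbook facts and the results needed to state the theorems, we
use only Jung's theorem and the Levi decomposition of a linear algebraic group.
There are three steps. A count of pole orders replaces \cite{BS}
(Lemma~\ref{pole.lem}). A divisibility property of Jacobians replaces
\cite{Ka}, \cite{DF} and the saturation argument (Lemma~\ref{jac.lem}).
A trace gives the degree bound needed for the complement
(Lemma~\ref{trace.lem}); it also fills a gap in the arXiv version of \cite{St}
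(see Remark~\ref{gap.rem}).

Several ideas are borrowed. The subring $A[s]$, the derivation $E$ and the
polynomial $F$ of sec.~\ref{cent.sec} come from \cite{St}. The estimate in
Lemma~\ref{pole.lem} is an analogue of the usual growth estimate for orbits of
H\'enon maps (cf.\ \cite{FM,Si}). The trace plays the role of the Tschirnhaus
transformation in the study of Danielewski surfaces (cf.\ \cite{ML}).

\section{Statement of the main results}

Put $B=\CC[x_1,x_2,x_3]$. Fix a locally nilpotent derivation $D\neq0$ of $B$,
and set $\bu=\exp(D)$ and $A=\ker D$. By Miyanishi's theorem
\cite[Theorem~5.1]{Fr}, $A=\CC[z,w]$ is a polynomial ring in two variables.
By the theorem of Daigle and Kaliman \cite[Theorem~1]{DK}, the ideal
$A\cap D(B)$ of $A$ is generated by one element $a\neq 0$. Its divisor
\[
	\Gamma=\div(a)\subseteq\Spec A=\CC^2
\]
is the \emph{plinth divisor}. We assume throughout that $\bu$ is not a
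\emph{translation}, i.e.\ that $D$ is not a partial derivative in any coordinate
system. Then $a$ is not constant, by Lemma~\ref{lnd.lem}~i).

Let $\Aut(\CC^2,\Gamma)$ be the stabilizer of the ideal $aA$, and let
$\Iner(\CC^2,\Gamma)$ be the kernel of its action on $A/aA$. The elements of
$\Cent(\bu)$ commute with $D$, so restriction to $A$ is a homomorphism
\[
	p\colon\Cent(\bu)\to\Aut(\CC^2,\Gamma)\,.
\]
The filtration by degree makes $\Aut(\CC^n)$ an ind-group (see \cite{FK}).
A subgroup is \emph{algebraic} if it is closed and of bounded degree, and an
element is \emph{algebraic} if it lies in such a subgroup. The set of unipotent
elements of a subgroup $G$ is denoted by $G_u$.

\begin{mthm}[cf.\ Proposition~\ref{unip.prop} and subsec.~\ref{semi.subsec}]
\label{A.thm}
Let $\bu\neq\id$ be a unipotent automorphism of $\CC^3$ which is not a
translation.
\begin{enumerate}[i)]
	\item Every element of $\Cent(\bu)$ is algebraic.
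	\item $\Cent(\bu)_u$ is a closed normal subgroup of $\Cent(\bu)$.
	\item For some algebraic subgroup $R\subseteq\Cent(\bu)$, multiplication
	is an isomorphism of ind-groups $\Cent(\bu)_u\rtimes R\to\Cent(\bu)$.
	Every element of $R$ is semi-simple, and $R^0$ is a torus.
\end{enumerate}
\end{mthm}

A derivation of $B$ is \emph{irreducible} if its values have no non-constant
common factor. Write $D=dD_0$, where $d$ is a greatest common divisor of $D(B)$.
Then $D_0$ is irreducible and locally nilpotent, $\ker D_0=A$ and $d\in A$
(Lemma~\ref{lnd.lem}). Hence $A\cap D_0(B)=a_0A$ with $a_0=a/d$. We put
$\Gamma_0=\div(a_0)$.

We say that $\Gamma$ is a \emph{fence} if the coordinates $(z,w)$ can be chosen
so that $a\in\CC[z]$, and then we always choose them in this way. The definition
in \cite{St} asks for the components of $\Gamma$ to be disjoint and isomorphic to
$\CC$. The two agree: by the Abhyankar--Moh--Suzuki theorem \cite{AM} one such
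component is the zero set of a variable $z$, and on every other component $z$ is
invertible, hence constant.

\begin{mthm}[cf.\ Proposition~\ref{unip.prop} and subsec.~\ref{second.subsec}]
\label{B.thm}
For $\bu$ as above, we have $\ker p=\{\,\exp(fD_0)\mid f\in A\,\}$. Moreover:
\begin{enumerate}[i)]
	\item If $\Gamma$ is not a fence, then $\Cent(\bu)_u=\ker p$.
	\item If $\Gamma$ is a fence, then there is an irreducible locally
	nilpotent derivation $E$ commuting with $D$ such that
	$U=\{\,\exp(hE)\mid h\in A\cap\ker E\,\}$ is a closed subgroup and
	\[
		\Cent(\bu)_u\simeq\ker p\rtimes U\,,\qquad
		p\colon U\xrightarrow{\ \sim\ }
		\Aut(\CC^2,\Gamma)\cap\Iner(\CC^2,\Gamma_0)_u
	\]
	as ind-groups. For irreducible $D$ the last group is
	$\Iner(\CC^2,\Gamma)_u$.
\end{enumerate}
\end{mthm}

From now on we abbreviate $G=\Cent(\bu)$ and $H=\Aut(\CC^2,\Gamma)$.

\section{Plane automorphisms that preserve a divisor}

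In this section $a$ may be any non-constant element of $A=\CC[z,w]$. The group
$H$ is the stabilizer of the line $\CC a$, so it is closed in $\Aut(\CC^2)$.

Suppose that $\Gamma$ is a fence. An element $g\in H$ permutes the prime factors
$z-c$ of $a$ up to scalars. So it preserves $\CC[z]$, and
\begin{equation}
	\label{triang.eq}
	g(z)=\alpha z+\beta\,,\qquad g(w)=\gamma w+h(z)
\end{equation}
with $\alpha,\gamma\in\CC^*$, $\beta\in\CC$ and $h\in\CC[z]$. If $\alpha=1$, then
$\beta=0$, since the roots of $a$ are permuted. The elements of $H$ with
$\deg h\leq n$ form an algebraic subgroup $H_n$.

\begin{prop}
\label{plane.prop}
\leavevmode
\begin{enumerate}[i)]
	\item If $\Gamma$ is not a fence, then $H$ is algebraic and $H_u=\{\id\}$.
	\item In all cases the elements of $H$ are algebraic, and $H_u$ is the
	kernel of a homomorphism of ind-groups $\chi$ from $H$ to a linear
	algebraic group.
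\end{enumerate}
\end{prop}

That $H$ is algebraic in i) is due to Blanc and Stampfli \cite{BS}. We deduce it
from the following inequality. For $f\in A$, let $\nu(f)\geq0$ be the largest
order of a pole of $f$ on the smooth projective models of the components of
$\Gamma$. The function $\nu$ is $H$-invariant, and for $c\in\CC$ and a non-constant
polynomial $P$ we have
\[
	\nu(f+cf')\leq\max\{\nu(f),\nu(f')\}\,,\qquad \nu(P(f))=\deg P\cdot\nu(f)\,.
\]

\begin{lem}
\label{pole.lem}
If $\Gamma$ is not a fence, then $\deg_w y\leq\nu(z)\,\nu(y)$ for every
variable $y$ of $A$.
\end{lem}

\begin{proof}
Every variable $y$ has $\nu(y)\geq1$. Otherwise $y$ is constant on each component
of $\Gamma$, so the prime factors of $a$ have the form $y-c$ and $\Gamma$ is a
fence.

Jung's theorem \cite{Ju} says that any two coordinate systems of $A$ are linked by
moves $(x,x')\mapsto(x',cx+P(x'))$ with $c\in\CC^*$. So there is a sequence
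$y_0=z,y_1,\ldots,y_n$ with $A=\CC[y_{i-1},y_i]$ for all $i$ and
$\CC[y_n]=\CC[y]$. Take $n$ minimal; we may assume $n\geq1$. For $0<i<n$, both
$y_{i-1}$ and $y_{i+1}$ generate $A$ over $\CC[y_i]$, so
\begin{equation}
	\label{chain.eq}
	y_{i+1}=c_iy_{i-1}+P_i(y_i)\,,\qquad c_i\in\CC^*\,.
\end{equation}
Here $k_i=\deg P_i\geq2$: for $k_i=1$ we could omit $y_i$, and for constant $P_i$
we could omit $y_i$ and $y_{i+1}$. As $\deg_wy_0=0$ and $\deg_wy_1=1$, induction
gives $\deg_wy=k_1\cdots k_{n-1}$.

Put $m_i=\nu(y_i)\geq 1$. By \eqref{chain.eq},
\[
	k_im_i\leq\max\{m_{i-1},m_{i+1}\}\qquad(0<i<n)\,.
\]
If $k_im_i\leq m_{i+1}$ holds for one index, then $m_i<m_{i+1}$, so it also holds
for the next index. Thus there is $j$ such that $k_im_i\leq m_{i-1}$ for $i<j$
and $k_im_i\leq m_{i+1}$ for $i\geq j$. It follows that
$k_1\cdots k_{j-1}\leq m_0=\nu(z)$ and $k_j\cdots k_{n-1}\leq m_n=\nu(y)$.
\end{proof}

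\begin{proof}[Proof of Proposition~\ref{plane.prop}]
i) For $g\in H$, the lemma bounds the degrees of $g(z)$ and $g(w)$ in $w$, and by
symmetry in $z$, by $\max\{\nu(z),\nu(w)\}^2$. So $H$ is algebraic. Suppose that
$\exp(\partial)\in H$ with $\partial\neq0$ locally nilpotent. Its eigenvector $a$
is fixed, so $\partial a=0$ and $\exp(a^n\partial)\in H$ for all $n$. If
$\partial f\neq0=\partial^2f$, these automorphisms send $f$ to $f+a^n\partial f$.
Their degrees are therefore unbounded, a contradiction.

ii) If $\Gamma$ is not a fence, let $\chi$ be the identity of $H$. Otherwise
$H=\bigcup_nH_n$, and we take $\chi(g)=(\alpha,\gamma)\in(\CC^*)^2$ in the notation
of \eqref{triang.eq}. The kernel consists of the maps
$\exp(h(z)\partial_w)$ and contains every unipotent element.
\end{proof}

\section{Some standard facts}

\subsection{Locally nilpotent derivations}
For the next lemma see \cite[sec.~1.3]{Es} and \cite[ch.~1]{Fr}.

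\begin{lem}
\label{lnd.lem}
Let $\partial\neq0$ be a locally nilpotent derivation of a commutative
$\CC$-algebra $\Lambda$.
\begin{enumerate}[i)]
	\item If $\partial t=1$, then $\Lambda=(\ker\partial)[t]$ is a polynomial
	ring and $\partial=d/dt$.
	\item If $\Lambda$ is a domain, then it has transcendence degree one over
	$\ker\partial$, and all factors of a non-zero element of $\ker\partial$ lie
	in $\ker\partial$. If moreover $\partial=f\partial'$ for a derivation
	$\partial'$, then $\partial'$ is locally nilpotent and $\partial'f=0$.
\end{enumerate}
\end{lem}

In particular, $qB\cap A=qA$ for $q\in A$, and primes of $A$ remain prime in $B$.

\subsection{Algebraic subgroups}
A map $x\mapsto g_x$ from an ind-variety to $\Aut(\CC^n)$ is a morphism if and only
if $x\mapsto g_x(b)$ is a morphism for every $b\in\OO(\CC^n)$; it is enough to
test generators. Hence $p$ is a morphism. An algebraic subgroup of $\Aut(\CC^n)$ is
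a linear algebraic group, and $\OO(\CC^n)$ is a union of finite-dimensional
rational representations of it. So the two meanings of ``unipotent'' agree for its
elements. Finally we need the Levi decomposition \cite{Mo}: a complex linear
algebraic group, connected or not, is the semi-direct product of its unipotent
radical and a closed subgroup.

\section{\texorpdfstring{Structure theorems for $\Cent(\bu)$}
	{Structure theorems for Cent(u)}}
\label{cent.sec}

Choose $s\in B$ with $D_0s=a_0$, so that $Ds=a$. By Lemma~\ref{lnd.lem}~i) we have
$B[1/a_0]=A[1/a_0][s]$ and $D_0=a_0\partial_s$. Thus there are an integer $m$ and
polynomials $\Phi_i$ with
\begin{equation}
	\label{Phi.eq}
	a_0^m\,x_i=\Phi_i(z,w,s)\qquad(i=1,2,3)\,.
\end{equation}
An element $g\in G$ preserves $A$ and $D(B)$, so it multiplies each of $a$, $d$
and $a_0$ by a constant. If $g(a)=\lambda_ga$, then $D$ kills $g(s)-\lambda_gs$.
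Hence
\begin{equation}
	\label{s.eq}
	g(s)=\lambda_gs+f_g\qquad\text{with } f_g\in A\,.
\end{equation}

For a finite-dimensional subspace $V\subseteq A$ that contains $z$ and $w$, put
\[
	G_V=\{\,g\in G\mid g(V\oplus\CC s)=V\oplus\CC s\,\}\,.
\]
This closed subgroup is \emph{algebraic}: by \eqref{Phi.eq}, $g(x_i)$ divides
$\Phi_i(g(z),g(w),g(s))$, whose degree is bounded on $G_V$. It acts faithfully
on $V\oplus\CC s$, since $z,w,s$ generate the field of fractions of $B$.

\subsection{\texorpdfstring{The unipotent elements and the kernel of $p$}
	{The unipotent elements and the kernel of p}}

\begin{prop}
\label{unip.prop}
Every element of $G$ is algebraic, and
\[
	G_u=p^{-1}(H_u)=\ker(\chi\circ p)\,,\qquad
	\ker p=\{\,\exp(fD_0)\mid f\in A\,\}\,.
\]
\end{prop}

\begin{proof}
Let $g\in G$. Since $p(g)$ is algebraic, $z$, $w$ and $f_g$ lie in a
finite-dimensional $g$-stable subspace $V\subseteq A$. Then $g\in G_V$, so $g$ is
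algebraic. If $p(g)$ is unipotent, then $\lambda_g=1$. So $g$ acts unipotently on
the faithful representation $V\oplus\CC s$ of $G_V$, and $g$ is unipotent.
Conversely, the restriction of a unipotent automorphism is unipotent.

If $g\in\ker p$, then $\log g$ is a derivation of $B$ that kills $A$ and sends $s$
to $f_g$. So $\log g=(f_g/a_0)D_0$, and $a_0$ divides $f_g$ because $D_0$ is
irreducible. On the other hand, each $\exp(fD_0)$ with $f\in A$ commutes with $D$
and fixes $A$.
\end{proof}

Together with Proposition~\ref{plane.prop}, this proves Theorem~\ref{A.thm}~i), ii)
and all of Theorem~\ref{B.thm} except ii).

\subsection{The second unipotent subgroup}
\label{second.subsec}

In this subsection $\Gamma$ is a fence, so $a,a_0\in\CC[z]$. On
$B[1/a_0]=\CC[z,1/a_0][w,s]$ consider
\[
	E=a_0\,\partial_w\,.
\]
This derivation is locally nilpotent, it commutes with $D=a\,\partial_s$, and
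$A\cap\ker E=\CC[z]$.

\begin{prop}
\label{E.prop}
\leavevmode
\begin{enumerate}[i)]
	\item $E$ restricts to an irreducible derivation of $B$.
	\item If $h\,\partial_w+f\,\partial_s$ preserves $B$, where $h\in\CC[z]$ and
	$f\in A$, then $a_0$ divides $h$.
\end{enumerate}
\end{prop}

Let $J(\cdot,\cdot,\cdot)$ be the Jacobian determinant with respect to
$x_1,x_2,x_3$. For $F\in B$ let $\Delta_F$ be the derivation $J(z,F,\cdot)$ of $B$.

\begin{lem}
\label{jac.lem}
If $0\neq q\in\CC[z]$ and $\Delta_F(B)\subseteq qB$, then $F\in\CC[z]+qB$.
\end{lem}

\begin{proof}
We use induction on $\deg q$. Let $c$ be a root of $q$. As $z-c$ is prime in $B$,
the surface $\{z=c\}\subseteq\CC^3$ is irreducible and $dz\neq0$ at its general
point. By assumption $dz\wedge dF$ vanishes at each point of the surface, so $F$ is
constant on it. Thus $F=c'+(z-c)F_1$ with $c'\in\CC$ and $F_1\in B$. Since
$\Delta_F=(z-c)\Delta_{F_1}$, the induction hypothesis applies to $F_1$ and
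$q/(z-c)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{E.prop}]
Put $j=J(z,w,s)\in B$. By the chain rule, $j$ is a unit of $B[1/a_0]$ and
\begin{equation}
	\label{Delta.eq}
	\Delta_F=j\,(F_w\,\partial_s-F_s\,\partial_w)\,.
\end{equation}
So $j$ divides a power of $a_0$, and $j\in\CC[z]$. We have $\Delta_w=(j/a_0)D_0$
with $D_0$ irreducible, whence $j/a_0\in\CC[z]$. By the lemma, $j/a_0$ divides an
element $w-\varphi(z)$ in $B$, hence in $A$, so it is constant. After rescaling $w$
we may assume that $j=a_0$. (This is a special case of a theorem of
Daigle \cite{Da}.)

i) By \eqref{Delta.eq}, $E=-\Delta_s$ preserves $B$. A common factor $q$ of its
values divides $Ew=a_0$, so $q\in\CC[z]$. The lemma gives $s=\varphi(z)+qb$ with
$b\in B$. Then $a_0/q=D_0b$ lies in $A\cap D_0(B)=a_0A$, so $q$ is constant.

ii) Let $F=\int f\,dw-hs\in A[s]$. By \eqref{Delta.eq},
$\Delta_F=a_0(h\,\partial_w+f\,\partial_s)$ maps $B$ into $a_0B$. The lemma gives
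$F=\varphi(z)+a_0b$ with $b\in B$. Applying $\partial_s$, we find
$-h=D_0b\in A\cap D_0(B)=a_0A$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{B.thm}~ii)]
Let $g\in G_u$. Then $p(g)=\exp(k\,\partial_w)$ with $k\in\CC[z]$, and
$g(s)-s\in A$. So $\log g=k\,\partial_w+f\,\partial_s$ for some $f\in A$, and
$k=a_0h$ with $h\in\CC[z]$ by Proposition~\ref{E.prop}. Thus
$g\exp(-hE)\in\ker p$. This shows that
\[
	A\times\CC[z]\to G_u\,,\qquad(f,h)\mapsto\exp(fD_0)\exp(hE)
\]
is onto. The image of $(f,h)$ sends $(z,w,s)$ to $(z,\,w+a_0h,\,s+a_0f)$. Division
by $a_0$ is a linear map $a_0B\to B$. So our map is a morphism by \eqref{Phi.eq},
and $g\mapsto\big((g(s)-s)/a_0,\,(g(w)-w)/a_0\big)$ is an inverse morphism. Hence
$U$ is closed and $G_u\simeq\ker p\rtimes U$. For the same reason, $p$ maps $U$
isomorphically onto the group of all $(z,w)\mapsto(z,w+a_0h(z))$. These are exactly
the elements of $H_u$ that act trivially on $A/a_0A$.
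\end{proof}

\subsection{Averaging over the plinth divisor}

Now $\Gamma$ is again arbitrary. We write $\bar f$ for the class of $f\in A$ in
$\bar A=A/a_0A$.

\begin{prop}
\label{bound.prop}
If a subgroup $G'\subseteq G$ acts locally finitely on $A$, then the classes
$\bar f_g$, $g\in G'$, span a finite-dimensional subspace of $\bar A$.
\end{prop}

We may assume that $a_0$ is not constant. Let $S\subseteq A$ be the set of elements
prime to $a_0$. Then $A_S$ is a principal ideal domain, and the Artinian ring
$Q=A_S/a_0A_S$ is the total ring of fractions of $\bar A$. The group $G$ acts
on $Q$.

\begin{lem}
\label{trace.lem}
There is $\sigma\in Q$ such that $g(\sigma)=\lambda_g\sigma+\bar f_g$ for all
$g\in G$.
\end{lem}

Geometrically, the fiber of $\CC^3\to\Spec A$ over a general point of $\Gamma_0$ is
a finite union of orbits of $D_0$. The function $s$ is constant on each of them,
and $\sigma$ is the mean of these values.

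\begin{proof}
Let $q$ be a prime factor of $a_0$. Then $B_S/qB_S$ is a finitely generated domain
of transcendence degree one over the field $A_S/qA_S$. As $D_0$ is irreducible, it
induces a non-zero locally nilpotent derivation of this domain. The kernel is
algebraic over $A_S/qA_S$, hence a field. So the derivation takes the value $1$, and
it is surjective by Lemma~\ref{lnd.lem}~i). In other words, the $A_S$-module
$M=B_S/D_0(B_S)$ satisfies $M=qM$. This holds for each $q$, so $M=a_0M$, i.e.\ $D_0$
is surjective on $\bar B=B_S/a_0B_S$. By Lemma~\ref{lnd.lem}~i) again,
\[
	\bar B=L[t]\,,\qquad\text{where } L=\ker(D_0\colon\bar B\to\bar B)\,.
\]

The $Q$-algebra $\bar B$ is finitely generated and one-dimensional. It is flat,
because $B_S$ is torsion-free over $A_S$. Hence $L$ is a finitely generated,
zero-dimensional, flat $Q$-algebra. So over each local factor of $Q$ it is a free
module of finite rank, and the rank is positive since $B_S/qB_S\neq0$. Therefore
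\[
	\tau=\Tr_{L/Q}(1)^{-1}\Tr_{L/Q}\colon L\to Q
\]
is a $Q$-linear retraction. The group $G$ preserves $D_0$ up to scalars, so it acts
on the pair of rings $Q\subseteq L$, and $\tau$ is equivariant. As $D_0s=a_0$, the
class $\bar s$ of $s$ lies in $L$. Put $\sigma=\tau(\bar s)$ and apply $\tau$
to \eqref{s.eq}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{bound.prop}]
The ideal $I=\{\,c\in A\mid c\sigma\in\bar A\,\}$ is $G$-stable by the lemma, and it
contains some $c\in S$. The orbit $G'c$ spans a finite-dimensional subspace
$W\subseteq I$. So $W\sigma$ lies in a finite-dimensional $G'$-stable subspace
$W'\subseteq\bar A$. For $g\in G'$ we get
\[
	c\,g(\sigma)=g\big(g^{-1}(c)\,\sigma\big)\in W'\,.
\]
As $c$ is invertible in $Q$, all $\bar f_g=g(\sigma)-\lambda_g\sigma$ with $g\in G'$
lie in $c^{-1}W'$.
\end{proof}

\subsection{The semi-direct product decomposition}
\label{semi.subsec}

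\begin{proof}[Proof of Theorem~\ref{A.thm}~iii)]
We first show that $G=G_uG_V$ for a single $V$. If $\Gamma$ is not a fence, put
$G'=G$. If it is a fence, put $G'=p^{-1}(H_n)$ with $n=\deg a_0$. In the second
case, replacing $g$ by $\exp(kE)\,g$ with $k\in\CC[z]$ changes the polynomial $h$ of
\eqref{triang.eq} into $h+\gamma ka_0$, which has degree at most $n$ for a suitable
$k$. So in both cases $G=G_uG'$. Moreover $p(G')$ lies in an algebraic subgroup of
$H$, so $G'$ acts locally finitely on $A$.

By Proposition~\ref{bound.prop} there is a finite-dimensional $G'$-stable subspace
$V\subseteq A$, containing $z$ and $w$, with $f_g\in V+a_0A$ for all $g\in G'$.
Replacing $g\in G'$ by $\exp(fD_0)\,g$ leaves $p(g)$ unchanged and changes $f_g$ into
$f_g+\lambda_gfa_0$. For a suitable $f\in A$ we get an element of $G_V$. Thus
$G=G_uG_V$.

The set $G_u\cap G_V$ of all unipotent elements of $G_V$ is a closed normal subgroup,
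so it is the unipotent radical of $G_V$. Let $R\subseteq G_V$ be a Levi complement.
Then $G=G_uR$ and $G_u\cap R=\{\id\}$. By the Jordan decomposition all elements of
$R$ are semi-simple, and so $R^0$ is a torus.

Finally, $\psi=\chi\circ p$ has kernel $G_u$. So $\psi|_R$ is an injective
homomorphism of complex algebraic groups, hence an isomorphism onto the closed
subgroup $\psi(R)=\psi(G)$. Therefore $r=(\psi|_R)^{-1}\circ\psi\colon G\to R$ is a
morphism, and the morphism $g\mapsto(g\,r(g)^{-1},\,r(g))$ is inverse to the
multiplication $G_u\rtimes R\to G$.
\end{proof}

\begin{rem}
\label{gap.rem}
In the arXiv version of \cite{St}, $G$ is embedded into the centralizer $\tilde G$ of
$a\,\partial_s$ in the automorphism group of $A[s]$. There $R$ is taken to be the
intersection of $G$ with a complement of $\tilde G_u$, on the ground that
$G_u=\tilde G_u$. This equality fails if $a_0$ is not constant, since $s\mapsto s+1$
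does not extend to $B$ by Proposition~\ref{unip.prop}, and the intersection can be
too small. For example, let
\[
	D=x_3\,\partial_{x_2}-2x_2\,\partial_{x_1}\,,\qquad
	a=z=x_3\,,\qquad w=x_1x_3+x_2^2\,,\qquad s=x_2+1\,.
\]
The elements of $\tilde G$ that are diagonal in $(z,w,s)$ form a complement of
$\tilde G_u$. Only the identity among them respects the relation
$w\equiv(s-1)^2 \bmod zB$, although $G$ contains all homotheties of $\CC^3$.
Proposition~\ref{bound.prop} supplies the missing step.
\end{rem}

\begin{thebibliography}{KPZ17}

\bibitem[AM75]{AM}
S.~S. Abhyankar and T.~T. Moh, \emph{Embeddings of the line in the plane},
J. Reine Angew. Math. \textbf{276} (1975), 148--166.

\bibitem[BS15]{BS}
J.~Blanc and I.~Stampfli, \emph{Automorphisms of the plane preserving a curve},
Algebr. Geom. \textbf{2} (2015), 193--213; arXiv:1304.2549.

\bibitem[CE26]{CE}
D.~Chunaev and P.~Evdokimova, \emph{Isotropy subgroups of homogeneous locally
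nilpotent derivations}, arXiv:2604.04762.

\bibitem[Da97]{Da}
D.~Daigle, \emph{On some properties of locally nilpotent derivations},
J. Pure Appl. Algebra \textbf{114} (1997), 221--230.

\bibitem[DF98]{DF}
D.~Daigle and G.~Freudenburg, \emph{Locally nilpotent derivations over a UFD and an
application to rank two locally nilpotent derivations of $k[X_1,\ldots,X_n]$},
J. Algebra \textbf{204} (1998), 353--371.

\bibitem[DK09]{DK}
D.~Daigle and S.~Kaliman, \emph{A note on locally nilpotent derivations and variables
of $k[X,Y,Z]$}, Canad. Math. Bull. \textbf{52} (2009), 535--543.

\bibitem[Es00]{Es}
A.~van den Essen, \emph{Polynomial automorphisms and the Jacobian conjecture},
Progress in Mathematics 190, Birkh\"auser, 2000.

\bibitem[FW97]{FW}
D.~R. Finston and S.~Walcher, \emph{Centralizers of locally nilpotent derivations},
J. Pure Appl. Algebra \textbf{120} (1997), 39--49.

\bibitem[Fr06]{Fr}
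G.~Freudenburg, \emph{Algebraic theory of locally nilpotent derivations},
Encyclopaedia of Mathematical Sciences 136, Springer, 2006.

\bibitem[FM89]{FM}
S.~Friedland and J.~Milnor, \emph{Dynamical properties of plane polynomial
automorphisms}, Ergodic Theory Dynam. Systems \textbf{9} (1989), 67--99.

\bibitem[FK18]{FK}
J.-P. Furter and H.~Kraft, \emph{On the geometry of the automorphism groups of affine
varieties}, arXiv:1809.04175.

\bibitem[Ju42]{Ju}
H.~W.~E. Jung, \emph{\"Uber ganze birationale Transformationen der Ebene},
J. Reine Angew. Math. \textbf{184} (1942), 161--174.

\bibitem[Ka02]{Ka}
S.~Kaliman, \emph{Polynomials with general $\CC^2$-fibers are variables},
Pacific J. Math. \textbf{203} (2002), 161--190.

\bibitem[KPZ17]{KPZ}
S.~Kovalenko, A.~Perepechko and M.~Zaidenberg, \emph{On automorphism groups of affine
surfaces}, Adv. Stud. Pure Math. \textbf{75} (2017), 207--286; arXiv:1511.09051.

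\bibitem[ML01]{ML}
L.~Makar-Limanov, \emph{On the group of automorphisms of a surface $x^ny=P(z)$},
Israel J. Math. \textbf{121} (2001), 113--123.

\bibitem[Mo56]{Mo}
G.~D. Mostow, \emph{Fully reducible subgroups of algebraic groups},
Amer. J. Math. \textbf{78} (1956), 200--221.

\bibitem[Re68]{Re}
R.~Rentschler, \emph{Op\'erations du groupe additif sur le plan affine},
C. R. Acad. Sci. Paris S\'er. A \textbf{267} (1968), 384--387.

\bibitem[Si94]{Si}
J.~H. Silverman, \emph{Geometric and arithmetic properties of the H\'enon map},
Math. Z. \textbf{215} (1994), 237--250.

\bibitem[St14]{St}
I.~Stampfli, \emph{Automorphisms of $\CC^3$ commuting with a $\CC^+$-action},
arXiv:1406.6246.

\end{thebibliography}

\end{document}
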